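\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\title{The Cox ring of log Fano manifolds of bounded coregularity}
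\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,D)$ be a log Fano manifold whose minimal stratum has dimension $c$. We show that the Cox ring of $X$, modulo the equations of the components of $D$, is a polynomial ring over a ring whose dimension is bounded in terms of $c$ alone. Hence $c$ bounds the absolute complexity and the degree of irrationality of $X$, whatever the dimension of $X$. For $c=1$, either the pair is toric, or the Cox ring is given by one equation, which deforms a quadric of rank three or four. This extends to positive coregularity the theorem of Loginov and Moraga that maximal log Fano manifolds are toric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A log Fano manifold is a smooth projective variety $X$ with a reduced simple normal crossing divisor $D=D_1+\dots+D_k$ such that $-(K_X+D)$ is ample. These pairs occur as the components of semistable degenerations of Fano manifolds; see \cite{Fuj14a} and \cite{Log22}. Their dual complex is a simplex, so there is a unique minimal stratum $T=D_1\cap\dots\cap D_k$. It is a Fano manifold, and we call its dimension $c=\dim X-k$ the coregularity of the pair.

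Unlike Fano manifolds, log Fano manifolds are unbounded already in dimension two. They were classified in dimension at most three by Maeda \cite{Mae86}, and under assumptions of large index by Fujita \cite{Fuj14a,Fuj14b}. In arbitrary dimension, Loginov and Moraga \cite{LM22} proved that if $c=0$, then $X$ is toric, and in fact a generalized Bott tower. Quadrics show that toricity fails for $c=1$. One is then led to ask what the pairs of coregularity one are, and whether $c$ controls in general how far $X$ is from being toric. To our knowledge, the first question was open in dimension at least four, and the second for every $c>0$.

The distance from a toric variety is measured by the absolute complexity $\hat c(X)$, which vanishes exactly for toric varieties \cite{BMSZ18}. Moraga \cite{Mor26} has recently shown that the absolute complexity of a Fano variety bounds the coregularity of its optimal complements. For log Fano manifolds we prove a bound in the opposite direction. It follows from a description of their Cox rings.

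\begin{thm}\label{main}
Let $(X,D)$ be a pair such that:
\begin{enumerate}
\item $X$ is a smooth complex projective variety of dimension $n$;
\item (snc) $D=D_1+\dots+D_k$ is a simple normal crossing divisor with $k=n-c$ components;
\item (log Fano) $-(K_X+D)$ is ample.
\end{enumerate}
Let $t_i\in\Cox(X)$ be an equation of $D_i$. Then there is an isomorphism of graded rings
\[
\Cox(X)/(t_1,\dots,t_k)\simeq R'[y_1,\dots,y_r],
\]
where the $y_i$ are homogeneous indeterminates and
\[
\hat c(X)\leq \dim R'\leq b(c)
\]
for a constant $b(c)$ which depends only on $c$.

If $c=0$, then $R'=\C$.

If $c=1$, then $\Spec R'$ is the affine plane, the quadric cone of rank three in $\mathbb{A}^3$, or the quadric cone of rank four in $\mathbb{A}^4$. Each of the three appears for every $n\geq 2$.

If $c\geq 2$ and the minimal stratum $T$ has Picard number one, then $R'=\Cox(T)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
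The bounds are Theorem \ref{bounded}. The ring $R'$ is computed in Theorem \ref{rankone} for $c=0$ and for $c\geq2$, $\rho(T)=1$, and in Theorem \ref{coregone} for $c=1$. The three possibilities are realized in Example \ref{examples}; see also Table \ref{table}.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c c l}
$R'$ & $X$ & Components of $D$\\ \hline
$\C[x_0,x_1]$ & $\PP^n$ & $n-1$ hyperplanes\\
$\C[x_0,x_1,x_2]/(x_0x_2-x_1^2)$ & $Q^n\subset\PP^{n+1}$ & $n-1$ hyperplane sections\\
$\C[x_0,\dots,x_3]/(x_0x_3-x_1x_2)$ & $\PP^1\times\PP^{n-1}$ & $(1,1)$ and $n-2$ times $(0,1)$
\end{tabular}
\vspace{0.2cm}
\caption{\label{table}Log Fano manifolds of coregularity one, for $n\geq 3$.}
\end{table}

The case $c=0$ gives a new proof of the toricity statement of \cite{LM22}. The case $c=1$ has the following consequence.

\begin{cor}\label{corone}
Let $(X,D)$ be a log Fano manifold of dimension $n$ with $n-1$ boundary components. Then either $X$ is toric and $D$ is torus invariant, or
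\[
\Cox(X)\simeq \C[t_1,\dots,t_{n-1},x_\bullet,y_1,\dots,y_r]\big/\big(q(x)+t_1f_1+\dots+t_{n-1}f_{n-1}\big),
\]
where $q=x_0x_2-x_1^2$ or $q=x_0x_3-x_1x_2$, and the $f_i$ are polynomials. In all cases $\hat c(X)\leq1$ and $X$ is rational.
\end{cor}

For arbitrary $c$, Theorem \ref{main} makes the results of \cite{Mor26} available.

\begin{cor}\label{corirr}
Let $(X,D)$ be a log Fano manifold of coregularity $c$. Then $X$ is birational to a fibration over a projective space whose relative dimension is bounded in terms of $c$. The degree of irrationality of $X$ is also bounded in terms of $c$.
\end{cor}

We do not list the gradings and the polynomials $f_i$ which occur in Corollary \ref{corone}. The constant $b(c)$ is expressed through the number of generators of the Cox rings of $c$-dimensional Fano manifolds, and we have not tried to optimize it.

The proof compares $X$ with its minimal stratum. In \S\ref{generalities} we show that the ring $R_0=\Cox(X)/(t_1,\dots,t_k)$ consists of all the sections on $T$ whose degree is non-negative on a finite set $\GG$ of curve classes. Each $\gamma\in\GG$ corresponds to a prime divisor $F_\gamma\subset\Spec R_0$, and a variable splits off $R_0$ as soon as $F_\gamma$ is principal. Since $\Cox(X)$ is factorial, it suffices to lift the class of $F_\gamma$ to $\Cox(X)$. In \S\ref{lifting} we locate the obstructions in codimension two and three, and we compute their degrees. At a toric singularity, an obstruction can exist only if some effective combination of the $D_i$ is positive on all the classes $\gamma$ involved. But then these classes have a triangular intersection matrix with the boundary, and the point is smooth after all. In \S\ref{sectionbounded} we see that the remaining singularities affect a number of classes which is bounded in terms of $T$. The case $T=\PP^1$ is completed in \S\ref{sectionone}.

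The idea of reading the complexity from the singularities of the Cox ring comes from \cite{BMSZ18}. The lifting argument is an equivariant form of the proof of Grothendieck's Lefschetz theorem for Picard groups \cite[Expos\'e XI]{SGA2}. For other comparisons between the Cox rings of a variety and of a divisor, see \cite{AL12}.

\section{Notation: log pairs and Cox rings}\label{notation}

\subsection{} The ground field is $\C$. For klt, dlt and log canonical (lc) pairs we follow \cite{Kol13}. A projective lc pair $(X,B)$ is \textbf{log Calabi--Yau} if $K_X+B\sim_\R0$. The \textbf{absolute complexity} $\hat c(X)$ is the infimum of
\[
\dim X+\rank\Cl(X)-|B|
\]
over all log Calabi--Yau pairs $(X,B)$, where $|B|$ is the sum of the coefficients of $B$.

\subsection{}\label{strata} Throughout, $(X,D)$ is as in Theorem \ref{main}, and $A:=-(K_X+D)$. Every intersection of components of $D$ is non-empty and connected, and it is a log Fano manifold by adjunction; see \cite{Mae86} and \cite{Fuj14a}. We write
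\[
T:=\bigcap_i D_i,\qquad \Sigma_j:=\bigcap_{i\neq j}D_i,
\]
so that $\dim T=c$ and $\dim\Sigma_j=c+1$. If $c=1$, then $T\simeq\PP^1$ and $A\cdot T=2$. In this case, by \cite{Mae86}, the pair $(\Sigma_j,T)$ is one of the following:
\begin{itemize}
\item $\PP^2$ with a line or a conic;
\item a Hirzebruch surface $\mathbb{F}_m$ with a section of self-intersection $-m\leq0$;
\item $\mathbb{F}_1$ with a section of self-intersection $1$;
\item $\PP^1\times\PP^1$ with the diagonal.
\end{itemize}

\subsection{}\label{cox} The variety $X$ is smooth and of Fano type, so $\Lambda:=\Pic(X)$ is a lattice. We denote by $l\cdot\gamma$ the pairing of $l\in\Lambda$ with $\gamma\in\Lambda^\vee:=\Hom(\Lambda,\Z)$, and we call it the \textbf{$\gamma$-degree} of a section of $l$. The \textbf{Cox ring}
\[
R:=\Cox(X)=\bigoplus_{l\in\Lambda}H^0(X,l)
\]
is finitely generated \cite{BCHM10} and factorial \cite{ADHL15}, and its canonical module is free on a generator of degree $-K_X$ \cite{HK11}.

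The torus $\TT:=\Hom(\Lambda,\C^*)$ acts on $Y:=\Spec R$, and the closure of every orbit contains the unique fixed point, called the \textbf{vertex}. The \textbf{irrelevant locus} $Z\subset Y$ is the common zero locus of the sections of the positive multiples of $A$. Its complement is a $\TT$-torsor over $X$. An effective $\Q$-divisor $B$ on $X$ determines a divisor $\overline B$ on $Y$.

\begin{prop}\label{cone}\emph{\cite[Lemma 4.2]{Mor26}; see also \cite{KO15}.}
If $(X,B)$ is log Calabi--Yau, then $(Y,\overline B)$ is lc. Conversely, if $(Y,\overline B)$ is lc, then $(X,B^+)$ is log Calabi--Yau for some $B^+\geq B$.
\end{prop}

\subsection{}\label{generators} There is an integer $g(c)$ such that the Cox ring of every Fano manifold of dimension $c$ has at most $g(c)$ homogeneous generators. Indeed, these manifolds form finitely many smooth families \cite{KMM92}. By Noetherian induction we may shrink the base and pass to a finite cover, so that a fixed lattice of line bundles on the total space restricts isomorphically to the Picard group of every fibre. The relative Cox ring is finitely generated by \cite{BCHM10}. It commutes with base change, because $h^0$ of a line bundle is constant in a smooth family of Fano manifolds \cite{dFH11}.

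\section{Generalities on the Cox ring along the minimal stratum}\label{generalities}

Set
\[
R_0:=R/(t_1,\dots,t_k),\qquad R_j:=R/(t_i: i\neq j)\quad(1\leq j\leq k),\qquad Y_0:=\Spec R_0 .
\]
The open set $\widehat T:=Y_0\setminus Z$ is a $\TT$-torsor over $T$.

\begin{prop}\label{normal}
The rings $R_0$ and $R_j$ are normal domains, and so is every quotient of $R$ by some of the $t_i$. The ring $R_0$ is Gorenstein and klt, and its canonical module is generated by a form $\Omega$ of degree $A$.
\end{prop}

\begin{proof}
Let $H\in|mA|$ be general, with $m\gg0$. By Proposition \ref{cone}, the pair $(Y,\overline D+\frac1m\overline H)$ is lc. The Cartier divisor $\overline H$ contains $Z$, so no lc centre of $(Y,\overline D)$ lies in $Z$. Outside $Z$ the pair is snc. Hence $(Y,\overline D)$ is dlt, and $Y$ is Cohen--Macaulay.

By \cite[Theorem 4.16]{Kol13}, the components of $\bigcap_{i\in I}\overline D_i$ are normal lc centres of codimension $|I|$. As none lies in $Z$ and $\bigcap_{i\in I}D_i$ is irreducible, there is only one. Thus $R/(t_i:i\in I)$ is Cohen--Macaulay and generically reduced, hence a normal domain. The assertions on the minimal lc centre $Y_0$ follow by adjunction.
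\end{proof}

\begin{prop}\label{description}
There is a finite set $\GG\subset\Lambda^\vee$, with $A\cdot\gamma=1$ for every $\gamma\in\GG$, such that
\[
R_0=\bigoplus_{l\cdot\gamma\geq0\ \text{for all }\gamma\in\GG}H^0(T,l|_T).
\]
The prime divisors of $Y_0$ disjoint from $\widehat T$ are indexed by $\GG$. The order of a homogeneous function along the divisor $F_\gamma$ is its $\gamma$-degree.
\end{prop}

\begin{proof}
Let $F$ be a prime divisor in $Y_0\setminus\widehat T$. The valuation $\ord_F$ is $\TT$-invariant. Its restriction to $\C(T)$ is $\mu\ord_P$, where $P$ is a prime divisor over $T$, or it is trivial, in which case we put $\mu=0$. Trivialize the torsor near the centre on $T$ of this restriction. Then there is $\gamma\in\Lambda^\vee$ such that
\[
\ord_F\Big(\sum_l\varphi_l\chi^l\Big)=\min_l\big(\mu\ord_P\varphi_l+l\cdot\gamma\big),\qquad\varphi_l\in\C(T).
\]
In this trivialization $\Omega=\chi^A\,\eta\wedge\theta$, where $\eta$ is a local generator of $\omega_T$ and $\theta$ is an invariant volume form on $\TT$. The log discrepancy of $F$ on $Y_0$ is one. Computing it from the monomial formula above, we get
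\[
1=\mu\,a_T(P)+A\cdot\gamma ,
\]
where $a_T(P)>0$ is the log discrepancy of $P$ over $T$.

Some section of a positive multiple of $A$ does not vanish at the centre. It vanishes along $F\subset Z$, so the integer $A\cdot\gamma$ is positive. Therefore $\mu=0$ and $A\cdot\gamma=1$. Finally, as $R_0$ is normal, it consists of the functions on $\widehat T$ with no poles along the divisors $F$.
\end{proof}

The ideal $I_\gamma$ of $F_\gamma$ is spanned by the elements of positive $\gamma$-degree. Every other $\TT$-invariant prime divisor of $Y_0$ is the closure $\widehat P$ of the preimage of a prime divisor $P\subset T$.

\begin{defn}
For a homogeneous prime $\pp\subset R_0$, let $\Gamma(\pp):=\{\gamma\in\GG: I_\gamma\subset\pp\}$. A non-empty set of the form $\Gamma=\Gamma(\pp)$ is called a \textbf{face}. A face is
\begin{enumerate}
\item \textbf{big} if some $l\in\Lambda$, zero on $\Gamma$ and non-negative on $\GG$, is big on $T$;
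\item \textbf{positive} if some divisor $\sum a_jD_j$ with $a_j\geq0$ is positive on every $\gamma\in\Gamma$.
\end{enumerate}
\end{defn}

Let $C\subset\Lambda_\R$ be the cone spanned by the degrees of $R_0$. It has full dimension. For a face $\Gamma$, let $C_\Gamma:=C\cap\Gamma^\perp$, and let $B_\Gamma\subset R_0$ be the subring with degrees in $C_\Gamma$. It is a normal domain, and $F_\Gamma:=\bigcap_{\gamma\in\Gamma}F_\gamma$ is isomorphic to $\Spec B_\Gamma$. We record three properties of faces.

\begin{enumerate}[label=(F\arabic*)]
\item\label{Fcodim} \textit{We have $\codim F_\Gamma=\codim C_\Gamma+c-\kappa_\Gamma$, where $\kappa_\Gamma\leq c$, with equality if and only if $\Gamma$ is big.} Here $\kappa_\Gamma$ is the transcendence degree of the subfield of $\C(T)$ formed by the ratios of elements of $B_\Gamma$ of the same degree.

\item\label{Fsmall} \textit{Every $\{\gamma\}$ is a big face, and $\gamma$ spans an extremal ray of the dual cone $C^\vee$.} This is \ref{Fcodim} for the divisor $F_\gamma$. Consequently, \textit{if $\codim C_\Gamma=2$, then $\Gamma$ has two elements, and they span a two-dimensional face of $C^\vee$.}

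\item\label{Fchart} \textit{If $\Gamma$ is big, then there is a non-zero homogeneous $s\in B_\Gamma$ such that $T_s:=\{s\neq0\}\subset T$ is affine and}
\[
(R_0)_s\simeq\OO(T_s)\otimes\C[\,l\in\Lambda: l\cdot\gamma\geq0\text{ for all }\gamma\in\Gamma\,].
\]
Indeed, write $\Gamma=\Gamma(\pp)$. For each $\gamma'\notin\Gamma$, some homogeneous element outside $\pp$ has positive $\gamma'$-degree. So there is a class in $C_\Gamma$ which is big on $T$ and positive on $\GG\setminus\Gamma$. By Kodaira's lemma, a multiple of it has a section $s$ vanishing on an ample divisor of $T$ outside which the torsor is trivial. The formula now follows from Proposition \ref{description}.
\end{enumerate}

Next we compute the intersection numbers of $\GG$ with the boundary.

\begin{lem}\label{lines}
Let $\gamma\in\GG$ and suppose that $D_j\cdot\gamma>0$. Then $D_j\cdot\gamma=1$, and a general point of $\Sigma_j$ lies on an irreducible rational curve in $\Sigma_j$ of class $\gamma$.
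\end{lem}

\begin{proof}
Put $d:=D_j\cdot\gamma$ and $B:=B_{\{\gamma\}}$. The ring $R_j$ is generated by $t_j$ and by lifts of homogeneous elements of $R_0$. Hence its $\gamma$-degrees are non-negative, and its part of $\gamma$-degree zero is $B$. By \ref{Fchart}, we have $(R_0)_s=B_s[z]$, with $z$ of $\gamma$-degree one. It follows that $(R_j)_s$ is generated over $B_s$ by $t_j$ and a lift of $z$. Comparing dimensions, we see that it is the polynomial ring $B_s[z,t_j]$.

Thus a general point of $\Spec R_j$ lies on a plane $\mathbb{A}^2$, on which the one-parameter subgroup $\gamma$ acts with weights $(1,d)$. The points of this plane with $t_j=0$ and $z\neq0$ lie in $\widehat T$. We obtain a rational map, hence a morphism,
\[
\varphi\colon\PP(1,d)\simeq\PP^1\to\Sigma_j .
\]
It is not constant, since its image meets $T$ without being contained in it.

Let $m$ be large and divisible. The sections of $mA$ restrict to sections of $\OO_{\PP^1}(m/d)$, because $A\cdot\gamma=1$. If their fixed part has degree $e$, then
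\[
m\leq\deg\varphi^*(mA)=m/d-e .
\]
So $d=1$ and $e=0$. The latter equality means that $\mathbb{A}^2\setminus\{0\}$ avoids $Z$, whence $\deg\varphi^*l=l\cdot\gamma$ for all $l\in\Lambda$. As $\deg\varphi^*A=1$, the map $\varphi$ is birational onto its image.
\end{proof}

\begin{lem}\label{triangular}
Let $\Gamma$ be a face.
\begin{enumerate}
\item If $\Gamma$ is big, then each $D_j$ is positive on at most one element of $\Gamma$.
\item If $\Gamma$ is positive and each $D_j$ is positive on at most one element of $\Gamma$, then $\Gamma$ is part of a basis of $\Lambda^\vee$.
\end{enumerate}
In particular, if $\Gamma$ is big and positive, then $Y_0$ is smooth at the generic point of $F_\Gamma$.
\end{lem}

\begin{proof}
(1) Choose $l\in C_\Gamma$ whose sections map $T$ birationally onto its image. By Proposition \ref{description} they lift to $X$. So the sections of $l$ define a rational map on $\Sigma_j$ whose general fibres have dimension at most one. If $\gamma\in\Gamma$ and $D_j\cdot\gamma>0$, then the curve of class $\gamma$ through a general point $x\in\Sigma_j$ is contracted, since $l\cdot\gamma=0$. It is therefore the unique component through $x$ of a general fibre. This determines $\gamma$.

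(2) Positivity gives an index $j$ with $\sum_{\gamma\in\Gamma}D_j\cdot\gamma>0$. Exactly one summand is positive, and it equals one by Lemma \ref{lines}. Hence $D_j\cdot\gamma_1=1$ for some $\gamma_1\in\Gamma$, and $D_j$ vanishes on $\Gamma\setminus\{\gamma_1\}$. Repeat the argument with the set $\Gamma\setminus\{\gamma_1\}$, and so on. We find components of $D$ whose intersection matrix with $\Gamma$ is triangular, with ones on the diagonal. Thus $\Lambda\to\Z^\Gamma$ is surjective.

The last assertion follows from \ref{Fchart}.
\end{proof}

\section{Lifting divisor classes to the Cox ring}\label{lifting}

In this section we use the factoriality of $R$ to show that certain divisor classes on $Y_0$ vanish.

\begin{prop}\label{lift}
Let $L$ be a $\Lambda$-graded maximal Cohen--Macaulay $R_0$-module of rank one. Suppose that every homogeneous prime $\pp$ of height two or three satisfies one of the following conditions:
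\begin{enumerate}[label=(\alph*)]
\item\label{La} $L$ is free at $\pp$;
\item\label{Lb} $\pp$ has height three, and a positive reflexive power of $L$ is free at $\pp$;
\item\label{Lc} $\pp$ is the generic point of $F_\Gamma$ for a face $\Gamma$ which is not positive.
\end{enumerate}
Then $L$ is free.
\end{prop}

\begin{proof}
Write $\C[t]=\C[t_1,\dots,t_k]$, and let $a\cdot D:=\sum a_jD_j$ be the degree of the monomial $t^a$. Fix a decreasing chain of monomial ideals $J\subset\C[t]$ which starts with $(t)$, has zero intersection, and has successive quotients $J/J'=\C t^a$ of dimension one. The rings $R/JR$ are flat over $\C[t]/J$, since the $t_i$ form a regular sequence. They induce a thickening $U_J$ of each open set $U\subset Y_0$. We lift $L$ along these thickenings.

\smallskip
\textbf{Step 1.} Let $\pp$ be a prime of height two at which $L$ is not free. It is a generic point of the non-free locus, so it is homogeneous and satisfies \ref{Lc}. By \ref{Fcodim} and \ref{Fsmall}, the face $\Gamma=\{\gamma,\gamma'\}$ is big. Since $A\cdot\gamma=A\cdot\gamma'=1$, the chart \ref{Fchart} has the form
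\[
U=\Spec B[u,v,z]/(uv-z^m).
\]
Here $B$ is smooth, and the $(\gamma,\gamma')$-degrees of $B$, $u$, $v$, $z$ are $(0,0)$, $(m,0)$, $(0,m)$, $(1,1)$. The module $T^1_U$ of first order deformations is $B[z]/(z^{m-1})$, with $z^i$ placed in degree $(i-m,i-m)$.

The obstruction to extending an equivariant trivialization of $U_J$ to $U_{J'}$ is an element of $T^1_U$ of degree $-a\cdot D$. If it were non-zero, then $a\cdot D$ would be positive on $\gamma$ and $\gamma'$, contrary to \ref{Lc}. So the deformations $U_J$ have compatible equivariant trivializations, and $L|_U\otimes\C[t]/J$ is a flat lift of $L|_U$.

\smallskip
\textbf{Step 2.} Let $V$ be the union of the free locus of $L$ with the finitely many charts of Step 1. Its complement $W$ is invariant and has codimension at least three. Cover $V$ by those charts and by invariant affine open sets on which $L$ has a homogeneous generator. On each member of the cover we have compatible flat equivariant lifts of $L$ for all $J$. A chart of Step 1 is singular only along its own $F_\Gamma$, so $L$ is invertible on the intersection of any two distinct members.

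Suppose that the local lifts have been glued to an equivariant sheaf $L_J$ on $V_J$. Lift the gluing isomorphisms homogeneously to $V_{J'}$. Their failure to satisfy the cocycle condition is a class
\[
o\in H^2(V,\OO_V)=H^3_W(R_0)
\]
of degree $-a\cdot D$. We claim that $o=0$. Since $R_0$ is Cohen--Macaulay, its third local cohomology with support in codimension at least four vanishes. So it suffices to show that the image $o_\pp\in H^3_\pp((R_0)_\pp)$ is zero for each generic point $\pp$ of $W$ of height three. These primes are homogeneous.

Assume \ref{Lb}, which includes \ref{La}. Choose $e>0$ such that $L^{[e]}$ is invertible on $V$ and free at $\pp$. The $e$-th powers of the gluing isomorphisms define a line bundle on $V_J$ which lifts $L^{[e]}$ and has obstruction class $e\cdot o$. On the punctured spectrum of $(R_0)_\pp$ we have $H^1(\OO)=0$, so there every lift of the trivial line bundle is trivial, and it can be lifted further. Hence $e\cdot o_\pp=0$.

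Assume \ref{Lc}, and let $K$ be the fraction field of $B_\Gamma$. The ring $R_0\otimes_{B_\Gamma}K$ is Gorenstein of dimension three. It is graded by $\Z_{\geq0}^\Gamma$, with $K$ in degree zero. By Proposition \ref{normal}, its canonical module is generated in degree $(A\cdot\gamma)_{\gamma}=(1,\dots,1)$. By graded local duality, $H^3_\pp((R_0)_\pp)$ lives in degrees whose coordinates are all negative. If $o_\pp\neq0$, then $a\cdot D$ is positive on $\Gamma$, a contradiction.

The claim follows, and we obtain compatible flat lifts $L_J$ on $V_J$ for all $J$.

\smallskip
\textbf{Step 3.} As $L$ is maximal Cohen--Macaulay, we have $H^0(V,L)=L$ and $H^1(V,L)=0$. This gives exact sequences
\[
0\to L\xrightarrow{\ t^a\ }H^0(V,L_{J'})\to H^0(V,L_J)\to0 .
\]
The effective cone of $X$ is strictly convex, so in a fixed degree only finitely many of the kernels are non-zero. Consider the graded $R$-module
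\[
M:=\bigoplus_{l\in\Lambda}\varprojlim_JH^0(V,L_J)_l .
\]
It is free over $\C[t]$ on lifts of a homogeneous $\C$-basis of $L$. In particular, $t_1,\dots,t_k$ is an $M$-regular sequence and $M/(t)M=L$. By the graded Nakayama lemma $M$ is finitely generated, and then it is maximal Cohen--Macaulay. At the generic point of $Y_0$ the ring $R$ is regular, so $M$ is free there, of rank one. Since $R$ is factorial, the reflexive module $M$ is free. Hence so is $L$.
\end{proof}

\begin{cor}\label{nocover}
Suppose that $R_0=R'[y_1,\dots,y_r]$ as a graded ring, and that $R'$ is the Veronese subring of a graded ring $S$ for a subgroup of finite index in the group of degrees of $S$. Let $\Delta$ be the corresponding finite group of automorphisms, so that $R'=S^\Delta$. Assume that:
\begin{enumerate}[label=(\roman*)]
\item $S$ is a normal Cohen--Macaulay domain of dimension at least three, with constant units;
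\item $\Delta$ acts freely on $\Spec S$ outside one point.
\end{enumerate}
Then $R'=S$.
\end{cor}

\begin{proof}
Let $S_\chi$ be the eigenspace of a character $\chi$ of $\Delta$. After a shift of degrees, $S_\chi[y_1,\dots,y_r]$ is a graded maximal Cohen--Macaulay $R_0$-module of rank one. It is free in codimension two, and its class is torsion. By Proposition \ref{lift} it is free, and so is $S_\chi$ over $R'$. A generator of $S_\chi$ has no zeros where the action is free. Hence it is a unit of $S$, and $\chi$ is trivial.
\end{proof}

\section{Cox ring of log Fano manifolds of bounded coregularity}\label{sectionbounded}

Fix homogeneous generators $w_1,\dots,w_g$ of $\Cox(T)$, with $g\leq g(c)$; see \S\ref{generators}. For $E\subset\{1,\dots,g\}$, let $\Lambda_E$ be the group of classes $l\in\Lambda$ such that $l|_T$ lies in the $\Q$-span of the degrees of the $w_i$ with $i\in E$.

\begin{defn}
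A face $\Gamma$ is \textbf{special} if it is not big and $\codim F_\Gamma=3$. An element $\gamma\in\GG$ is \textbf{isolated} if, for some $E$, it is the only element of $\GG$ orthogonal to $\Lambda_E$.
\end{defn}

\begin{lem}\label{count}
There are at most $2^g$ isolated elements and at most $2^g$ special faces. A special face has two elements $\gamma,\gamma'$, and there is a linear form $\lambda\geq 0$ on $\Eff(T)$, defining a facet, such that
\[
\lambda(l|_T)=l\cdot(\alpha\gamma+\alpha'\gamma')\quad\text{for all }l\in\Lambda,\qquad\text{with }\alpha,\alpha'>0 .
\]
\end{lem}

\begin{proof}
The first bound is clear. Let $\Gamma$ be special. By \ref{Fcodim} and \ref{Fsmall}, we have $\codim C_\Gamma=2$, and $\Gamma=\{\gamma,\gamma'\}$ spans a face of $C^\vee$. The restriction of $C_\Gamma$ to $T$ is a convex cone of effective classes, none of which is big. So it lies in a facet $\{\lambda=0\}$ of $\Eff(T)$.

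The form $l\mapsto\lambda(l|_T)$ is non-negative on $C$ and vanishes on $C_\Gamma$. Hence it equals $\alpha\gamma+\alpha'\gamma'$ with $\alpha,\alpha'\geq0$. Neither coefficient vanishes, because $\{\gamma\}$ and $\{\gamma'\}$ are big. Thus $\Gamma$ spans the smallest face of $C^\vee$ containing this form, and it is determined by the facet. The cone $\Eff(T)$ has $g$ generators, and so at most $2^g$ facets.
\end{proof}

\begin{prop}\label{principal}
Let $\gamma\in\GG$. If $\gamma$ is not isolated and belongs to no positive special face, then $I_\gamma$ is principal.
\end{prop}

\begin{proof}
The ring $R_0/I_\gamma\simeq B_{\{\gamma\}}$ is a direct summand of $R_0$, so it has rational singularities by \cite{Bou87}. In particular it is Cohen--Macaulay, and $I_\gamma$ is a maximal Cohen--Macaulay module. We check the hypotheses of Proposition \ref{lift} for $L=I_\gamma$.

Let $\pp$ be a homogeneous prime of height two or three. We may assume that $\gamma\in\Gamma:=\Gamma(\pp)$. There are four cases.

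\smallskip
\textit{Case 1: $\Gamma$ is not big.} By \ref{Fcodim} and \ref{Fsmall}, $\codim F_\Gamma\geq3$. So $\Gamma$ is special, and $\pp$ is the generic point of $F_\Gamma$. Condition \ref{Lc} holds by assumption.

\smallskip
\textit{Case 2: $\Gamma$ is big, and $\pp$ is the generic point of $F_\Gamma$.} If $\Gamma$ is positive, then $Y_0$ is smooth at $\pp$ by Lemma \ref{triangular}, and \ref{La} holds. Otherwise \ref{Lc} holds.

\smallskip
\textit{Case 3: $\Gamma$ is big, and $\pp$ has codimension one in $F_\Gamma$.} We claim that at most one divisor $\widehat P$ passes through $\pp$. The prime $\pp\cap B_\Gamma$ has height one, so it defines a valuation $\nu$ of the fraction field of $B_\Gamma$. This field contains $\C(T)$ by \ref{Fchart}. Suppose that $\widehat P$ passes through $\pp$. The centre of $\ord_{\widehat P}$ on $B_\Gamma$ is a prime contained in $\pp\cap B_\Gamma$. It is non-zero, since $\ord_{\widehat P}$ restricts to $\ord_P$ on $\C(T)$. Hence it equals $\pp\cap B_\Gamma$, and $\ord_P$ is proportional to $\nu|_{\C(T)}$. This determines $P$.

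By the claim, for any $l\in\Lambda$ we can choose a rational section of $l|_T$ whose divisor on $Y_0$ coincides near $\pp$ with $\sum_{\gamma'\in\Gamma}(l\cdot\gamma')F_{\gamma'}$. If $\pp$ has height two, then $\Gamma=\{\gamma\}$, and $l=A$ gives \ref{La}. If $\pp$ has height three, then $\Gamma$ consists of two linearly independent elements, and a suitable $l$ gives \ref{Lb}.

\smallskip
\textit{Case 4: $\pp$ has codimension two in $F_\Gamma$.} Then $\pp$ has height three and $\Gamma=\{\gamma\}$. By Proposition \ref{description}, the ring $R_0$ is spanned by monomials $w^a\chi^l$, where $w^a\in\Cox(T)$ has degree $l|_T$ and $\chi^l$ records the degree in $\Lambda$. Let $E$ be the set of indices $i$ such that $w_i$ occurs in a monomial outside $\pp$. Multiplying such monomials, we find
\[
h=w^a\chi^{l_0}\notin\pp
\]
which involves exactly the $w_i$ with $i\in E$, and such that $l_0\cdot\gamma'>0$ for all $\gamma'\in\GG\setminus\{\gamma\}$.

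As $l_0\in\Lambda_E$, no $\gamma'\neq\gamma$ is orthogonal to $\Lambda_E$. Since $\gamma$ is not isolated, there is $l\in\Lambda_E$ with $l\cdot\gamma>0$. After replacing $l$ by a multiple, $l|_T$ is the degree of a Laurent monomial $w^{b}$ in the $w_i$ with $i\in E$. On the open set $\{h\neq0\}$, the rational function $w^{b}\chi^l$ has divisor $(l\cdot\gamma)F_\gamma$. This gives \ref{Lb}.
\end{proof}

\begin{thm}\label{bounded}
Let $\GG'\subset\GG$ be the set of those $\gamma$ for which $I_\gamma$ is not principal, and let $\Lambda'\subset\Lambda$ be the orthogonal of $\GG\setminus\GG'$. Then
\[
R_0=R'[\,y_\gamma:\gamma\in\GG\setminus\GG'\,],\qquad R'=\bigoplus_{\substack{l\in\Lambda'\\ l\cdot\gamma\geq0\ \text{for all }\gamma\in\GG'}}H^0(T,l|_T).
\]
The map $\Lambda'\to\Pic(T)\oplus\Z^{\GG'}$ is injective, and its image contains $(-K_T,1,\dots,1)$. Moreover,
\[
\hat c(X)\leq\dim R'\leq b(c):=c+g(c)+3\cdot2^{g(c)} .
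\]
\end{thm}

\begin{proof}
For $\gamma\notin\GG'$, let $y_\gamma$ be a homogeneous generator of $I_\gamma$, and let $G_\gamma\in\Lambda$ be its degree. The divisor of $y_\gamma$ is $F_\gamma$. Therefore
\begin{equation}\label{dual}
G_\gamma|_T=0,\qquad G_\gamma\cdot\gamma=1,\qquad G_\gamma\cdot\gamma'=0\quad\text{for }\gamma'\in\GG\setminus\{\gamma\}.
\end{equation}
It follows that $\Lambda=\Lambda'\oplus\bigoplus\Z G_\gamma$, and Proposition \ref{description} gives the decomposition of $R_0$. The class $A-\sum G_\gamma\in\Lambda'$ maps to $(-K_T,1,\dots,1)$. If $l\in\Lambda'$ maps to zero, then $l$ and $-l$ are degrees of $R_0$. They are both effective on $X$, so $l=0$.

By Proposition \ref{principal} and Lemma \ref{count}, $|\GG'|\leq3\cdot2^g$. Since $\rho(T)\leq g$, we obtain
\[
\dim R'=c+\rank\Lambda'\leq c+g+3\cdot2^g .
\]

Finally, lift each $y_\gamma$ to a homogeneous element of $R$, and denote again by $G_\gamma$ its divisor on $X$. The variety $\Spec R'$ is klt, and it is obtained from $Y$ by cutting successively with the $t_i$ and the $y_\gamma$. All the intermediate varieties are normal. By inversion of adjunction \cite{Kaw07}, the pair $(Y,\overline D+\sum\overline G_\gamma)$ is lc near the vertex, hence everywhere. Proposition \ref{cone} provides a log Calabi--Yau pair $(X,B^+)$ with $|B^+|\geq k+r$, where $r=|\GG\setminus\GG'|$. So
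\[
\hat c(X)\leq n+\rho(X)-k-r=\dim R'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corirr}]
The anticanonical model $X'$ of $X$ is a klt Fano variety, and $X\dashrightarrow X'$ is a birational contraction. When we push forward a log Calabi--Yau pair, each contracted divisor lowers the rank of the class group by one, and $|B|$ by at most one. Hence $\hat c(X')\leq b(c)$. By \cite[Theorem 3.4]{Mor26}, a klt Fano variety of bounded absolute complexity is birational to a fibration of bounded relative dimension over a projective space, and it has bounded degree of irrationality.
\end{proof}

\begin{thm}[$\rho(T)\leq1$]\label{rankone}
Suppose that $\rho(T)\leq1$. Then $\GG$ has no isolated elements. If moreover $c\neq1$, then $R'=\Cox(T)$, which means $R'=\C$ when $c=0$.

In particular, if $T\simeq\PP^c$ with $c\neq1$, then $X$ is toric and $D$ is torus invariant.
\end{thm}

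\begin{proof}
If $c=0$, then every face is big and $\Lambda_E=\Lambda$. So $\GG'=\emptyset$ and $\Lambda'=0$.

Let $c>0$. The group $\Lambda_E$ is either $\Lambda$ or the kernel of $\Lambda\to\Pic(T)\simeq\Z$. If $\gamma$ were orthogonal to it, then every class orthogonal to $\gamma$ would be trivial on $T$, contrary to \ref{Fsmall}. So there are no isolated elements.

Let $c\geq2$. A face which is not big has $\kappa_\Gamma=0$, so that $\codim F_\Gamma\geq2+c>3$. Hence there are no special faces, and $\GG'=\emptyset$. By Theorem \ref{bounded}, $R'$ is a Veronese subring of $\Cox(T)$. Corollary \ref{nocover} gives $R'=\Cox(T)$.

If $T\simeq\PP^c$ with $c\neq 1$, then $R_0$ is a polynomial ring. So is $R$, with the $t_i$ among the variables, and we conclude by \cite[Corollary 2.10]{HK00}.
\end{proof}

\section{Cox ring of log Fano manifolds of coregularity one}\label{sectionone}

When $T$ is a curve, the ring $\Cox(T)$ is too small for Corollary \ref{nocover}, and a special face may exist. These two phenomena produce the two quadrics.

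\begin{thm}[$c=1$]\label{coregone}
Let $(X,D)$ be a log Fano manifold of dimension $n$ with $n-1$ boundary components. Then $R'$ is one of the following rings, with homogeneous variables:
\begin{enumerate}
\item $\C[x_0,x_1]$;
\item $\C[x_0,x_1,x_2]/(x_0x_2-x_1^2)$;
\item $\C[x_0,x_1,x_2,x_3]/(x_0x_3-x_1x_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1.} Suppose that $\GG'=\emptyset$. By Theorem \ref{bounded}, $\Lambda'$ is a subgroup of $\Pic(\PP^1)$ which contains $\OO(2)$. So $R'$ is the section ring of $\OO(1)$ or of $\OO(2)$. These are the rings (1) and (2).

\smallskip
\textbf{Step 2.} Suppose that $\GG'\neq\emptyset$. There are no isolated elements by Theorem \ref{rankone}. By Proposition \ref{principal}, every element of $\GG'$ lies in a positive special face $\Gamma=\{\gamma,\gamma'\}$. By Lemma \ref{count} and its proof, there is only one special face, and
\[
[T]=\alpha\gamma+\alpha'\gamma',\qquad\alpha,\alpha'>0,\qquad\alpha+\alpha'=A\cdot T=2 .
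\]
This relation is incompatible with \eqref{dual} for $\gamma$ and for $\gamma'$. Hence $\GG'=\Gamma$.

We claim that $\alpha=\alpha'=1$. If no $D_j$ is positive on both $\gamma$ and $\gamma'$, then $\Gamma$ is part of a basis by Lemma \ref{triangular}. So $\alpha$ and $\alpha'$ are integers, and the claim follows. If $D_j$ is positive on both, then by Lemma \ref{lines} the surface $\Sigma_j$ has two numerically distinct covering families of curves of $A$-degree one. In the list of \S\ref{strata} this happens only for $\PP^1\times\PP^1$ with the diagonal. The two families are then the rulings, and again $[T]=\gamma+\gamma'$.

\smallskip
\textbf{Step 3.} The map $l\mapsto(l\cdot\gamma,l\cdot\gamma')$ now identifies $\Lambda'$ with a subgroup of finite index $m$ in $\Z^2$, which contains $(1,1)$. Therefore $R'$ is a Veronese subring of
\[
S=\bigoplus_{i,j\geq0}H^0(\PP^1,\OO(i+j))=\C[x_0,x_1,x_2,x_3]/(x_0x_3-x_1x_2),
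\]
where $x_0,x_1$ have degree $(1,0)$ and $x_2,x_3$ have degree $(0,1)$. It is the ring of invariants of the group of $m$-th roots of unity, acting with weights $(1,1,-1,-1)$. The action is free outside the origin, so $R'=S$ by Corollary \ref{nocover}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corone}]
The ring $R$ is generated by the $t_i$ and by homogeneous lifts of the $x_i$ and the $y_\gamma$. In case (1) of Theorem \ref{coregone}, the number of these generators is $\dim R$. So $R$ is a polynomial ring, and the pair is toric by \cite[Corollary 2.10]{HK00}. In cases (2) and (3) their number is $\dim R+1$. The ideal of relations is then generated by one homogeneous polynomial. Modulo the $t_i$, it generates the ideal $(q)$, so it has the stated form up to a scalar.

The toric boundary of $\Spec R'$ is the divisor of $x_1$ in case (2), and of $x_0x_3$ in case (3). Thus, in the last paragraph of the proof of Theorem \ref{bounded}, we can add $\dim R'-1$ further divisors to the boundary and keep the pair lc. This gives $\hat c(X)\leq1$.

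By \cite[Theorem 1.8]{BMSZ18}, a variety of absolute complexity less than $\frac32$ is rational, provided that its group of Weil divisors modulo algebraic equivalence has no $2$-torsion. For $X$ this group is the lattice $\Lambda$.
\end{proof}

\begin{exam}\label{examples}
Let $n\geq2$. In the following pairs the components of $D$ are general.
\begin{enumerate}
\item For $\PP^n$ with $n-1$ hyperplanes, we have $R_0=\C[x_0,x_1]$.
\item For $\PP^n$ with a quadric and $n-2$ hyperplanes, $R_0$ is the coordinate ring of a smooth conic. The same holds for a smooth quadric $Q^n$ with $n-1$ hyperplane sections, if $n\geq3$. As $Q^n$ is not toric, the bound $\hat c(X)\leq1$ is attained.
\item For $\PP^1\times\PP^{n-1}$ with one divisor of type $(1,1)$ and $n-2$ divisors of type $(0,1)$, the class $A$ has type $(1,1)$, and $\Spec R_0$ is the quadric cone of rank four.
\end{enumerate}
\end{exam}

\begin{exam}
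Let $X$ be the blow-up of $\PP^3$ along a smooth conic. Let $D_1$ be the exceptional divisor, $D_2$ the strict transform of the plane of the conic, and $H$ the pull-back of a plane. The nef cone is spanned by $H$ and $2H-D_1$, so $A=3H-D_1$ is ample. We have
\[
\Cox(X)=\C[t_1,t_2,x_0,x_1,x_2,y]/(x_0x_2-x_1^2-t_1y),
\]
where $y$ defines the strict transform of a quadric cone through the conic. The two extremal contractions of $X$, onto $\PP^3$ and onto $Q^3$, are both birational. So the towers of projective bundles of \cite{LM22} have no direct analogue in coregularity one: the variable $y$ splits off $R_0$, although $X$ has no fibration over a base of positive dimension.
\end{exam}

\end{document}
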